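# Balanced alternation and the stable Kneser hypergraph conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a common strengthening of the alternation bound of Alishahi and Hajiabolhassan and the equitable defect bound of Abyazi Sani and Alishahi for general Kneser hypergraphs. A second form of the theorem determines the chromatic number of all almost stable Kneser hypergraphs. For cyclically stable sets, we disprove the conjecture of Ziegler and of Alon, Drewnowski and Łuczak, and show that its error is never more than one. For prime powers $r$, we prove Meunier's more general conjecture for all $s\ge r$ and all $n$ outside one residue class modulo $r-1$.

## 1. Background and results

Let $r\ge2$, and let $\mathcal F$ be a family of nonempty subsets of $[n]$. The Kneser hypergraph $\mathrm{KG}^r(\mathcal F)$ has vertex set $\mathcal F$, and its edges consist of $r$ pairwise disjoint members. A colouring is proper if no edge is monochromatic.

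A *word* is an element $x\in\{0,1,\dots,r\}^n$. We call $0$ a *blank* and $1,\dots,r$ *letters*. The *classes* of $x$ are the sets $x^a=\{i:x_i=a\}$ for $a\in[r]$. Its *size* is the number of nonblank positions. A set of integers is *almost $s$-stable* if its elements differ pairwise by at least $s$. A word is

- *free* if no class contains a member of $\mathcal F$;
- *alternating* if consecutive letters differ once the blanks are erased;
- *spaced* if every class is almost $r$-stable;
- *equitable* if the class sizes differ by at most one;
- *balanced* if every prefix is equitable.

### The general bound

Two combinatorial improvements of the Dol'nikov–Kříž bound [15] are known for all $r$:

$$\chi(\mathrm{KG}^r(\mathcal F))\ge\frac{n-\mathrm{alt}_r(\mathcal F)}{r-1},\qquad \chi(\mathrm{KG}^r(\mathcal F))\ge\frac{\mathrm{ecd}_r(\mathcal F)}{r-1}.\tag{1}$$

The first is the main theorem of Alishahi and Hajiabolhassan [2]. Here $\mathrm{alt}_r(\mathcal F)$ is the largest size of a free alternating word, minimized over orderings of $[n]$. The second is due to Abyazi Sani and Alishahi [1]. Here $\mathrm{ecd}_r(\mathcal F)$ is the least number of blanks in a free equitable word.

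**Theorem 1.** *Suppose that $\mathrm{KG}^r(\mathcal F)$ is $t$-colourable, and put $m=\max\{0,n-(r-1)t\}$. For every ordering of $[n]$ there exist*

*(a) a free, equitable, alternating word of size $m$;*

*(b) a free, equitable, spaced word of size $m$.*

*If $r$ is a prime power, both words can be chosen balanced.*

Part (a) implies both bounds in (1), and the theorem can exceed both by an arbitrary amount. For example, let $r=4$ and let $\mathcal F$ be the edge set of $K_{2q,2q}$, with $q\ge4$. In any ordering, alternate the letters $1,2$ along one side and $3,4$ along the other. This shows that both bounds in (1) are zero.

Now order the two sides as intervals. In a free balanced word of size at least $8$, any two classes interleave, so all classes lie in one side. Theorem 1 therefore gives $\chi\ge\lceil2q/3\rceil$. This is exact: split one side into blocks of size at most three and colour each edge by the block it meets.

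### Stable sets

A subset of $[n]$ is *$s$-stable* if $s\le|i-j|\le n-s$ for all distinct elements $i,j$. Write $\chi_{r,s}(n,k)$ for the chromatic number of the $r$-uniform Kneser hypergraph of $s$-stable $k$-sets. Define $\tilde\chi_{r,s}(n,k)$ likewise for almost $s$-stable $k$-sets. We always assume $n\ge\max(r,s)k$, and put

$$C=\left\lceil\frac{n-\max(r,s)(k-1)}{r-1}\right\rceil.$$

The standard colouring $A\mapsto\min\{C,\lceil\min A/(r-1)\rceil\}$ gives $\chi_{r,s}\le\tilde\chi_{r,s}\le C$. Ziegler [20] and Alon, Drewnowski and Łuczak [3] conjectured that $\chi_{r,r}=C$. Meunier [17] conjectured that $\chi_{r,s}=C$ for all $s\ge r$. These are the two conjectures stated in [2].

The main previously known cases are as follows.

- $\chi_{r,r}=C$ when $r$ is a power of two [3].
- $\chi_{r,2}=C$ when $r$ is even or $n\not\equiv k\pmod{r-1}$ [2]. Frick [12] removed this restriction, and also proved $\chi_{r,s}=C$ for prime powers $r>6s-6$.
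- $\chi_{r,s}=C$ for fixed $k$ and large $n$, when $r$ is linear in $n$ and $s/r$ is sufficiently small [16]. Some cases with $r=4<s$ are proved in [11].
- $\chi_{2,s}=C$ for even $s$ [7]. For odd $s$ it is known when $n\le sk+1$, when $k=2$, when $k=s=3$, and when $n$ is large. See [9] for these results and their history.
- $\tilde\chi_{r,s}=C$ when $s=2$ [17] or $r=2$ [8]. Jafari [14] obtained further cases and bounds for general families.

Conjectured extensions of the cyclic formula to arbitrary families are false [10, 18]. Those counterexamples leave the conjectures for $k$-sets open.

**Theorem 2.**

*(a) Let $s\ge r$, and let $\mathcal F_s$ consist of the almost $s$-stable members of $\mathcal F$. Then $\chi(\mathrm{KG}^r(\mathcal F_s))\ge\mathrm{ecd}_s(\mathcal F)/(r-1)$.*

*(b) $\tilde\chi_{r,s}(n,k)=C$ for all $r$ and $s$.*

*(c) $\chi_{r,s}(n,k)=C$ whenever $r\ge2s-1$.*

*(d) $\chi_{r,r}(n,k)\ge C-1$ for all $r$.*

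The loss of one colour in (d) is necessary.

**Theorem 3.** *For every $k\ge22$ we have $\chi_{3,3}(3k+6,k)=4$, whereas $C=5$. Thus the Ziegler–Alon–Drewnowski–Łuczak conjecture, and hence Meunier's conjecture, is false.*

Nevertheless the conjectured formula usually holds.

**Theorem 4.** *Suppose that $s\ge r$ and that the interval $[r,s]$ contains a prime power. Then*

$$\chi_{r,s}(n,k)\ge\left\lceil\frac{n-s(k-1)-1}{r-1}\right\rceil.$$

*In particular, $\chi_{r,s}(n,k)=C$ whenever $r-1$ does not divide $n-s(k-1)-1$. Moreover, $\chi_{2,s}(n,k)=C$ when $s$ is odd and $n-sk$ is even.*

For $s=r$, the divisibility condition reads $n\not\equiv k\pmod{r-1}$. So for prime powers $r$, the condition that [2] uses for $2$-stable sets already suffices for $r$-stable sets. By Theorem 3 it cannot be dropped. We do not determine all the exceptions in the remaining residue class.

Finally, let $P_1,\dots,P_h$ partition $[n]$, and let $c_1,\dots,c_h$ be positive integers. Let $\mathcal M$ be the family of $k$-sets $A$ with $|A\cap P_j|\le c_j$ for all $j$, and assume $\mathcal M\neq\emptyset$. The chromatic number of the *multiple Kneser hypergraph* $\mathrm{KG}^r(\mathcal M)$ was found in [2] when $r=2$ or all $|P_j|\le2c_j$. The case $c_j=1$, $|P_j|\le r$ was settled in [5]. For prime powers we remove all restrictions on the parts.

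**Theorem 5.** *Let $w$ be the maximum of $\sum_{j\in J}(|P_j|-rc_j)$ over all $J\subseteq[h]$, possibly empty, with $\sum_{j\in J}c_j\le k-1$. If $r$ is a prime power, then*

$$\chi(\mathrm{KG}^r(\mathcal M))=\max\left\{1,\left\lceil\frac{n-r(k-1)-w}{r-1}\right\rceil\right\}.$$

## 2. Topological tools

We identify a poset with its order complex. Every complex is $(-2)$-connected, and $(-1)$-connected means nonempty. We use the following standard facts [6].

- An order-preserving retraction $f$ with $f\ge\mathrm{id}$ or $f\le\mathrm{id}$ is a homotopy equivalence onto its image.
- (Gluing.) A union of two $m$-connected complexes with $(m-1)$-connected intersection is $m$-connected.
- The join of an $m$-connected and an $m'$-connected complex is $(m+m'+2)$-connected.
- A pure shellable $m$-dimensional complex is $(m-1)$-connected.

We also use a known extension of Dold's theorem (see [19]), whose proof we recall.

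**Lemma 6.** *Let $G=(\mathbb Z/p)^e$ with $p$ prime, and let $m\ge-1$. Let $X,Y$ be finite $G$-complexes. If $X$ is $m$-connected, $\dim Y\le m$, and $Y$ has no $G$-fixed point, then there is no equivariant map $X\to Y$.*

*Proof.* Suppose there is one. Then $Y\ne\emptyset$, so $m\ge0$, and we may replace $Y$ by the component containing the image. By the localization theorem, $H^*(BG;\mathbb F_p)\to H_G^*(Y;\mathbb F_p)$ has a nonzero kernel. Since $\dim Y\le m$, a nonzero class in the bottom row of the Borel spectral sequence of $Y$ has died by page $m+2$. For $X$, rows $1,\dots,m$ vanish, so the bottom row is intact on that page. This contradicts naturality. ∎

Order words by $y\preceq x$ if $y^a\subseteq x^a$ for every letter $a$. We then call $y$ a *subword* of $x$.

**Lemma 7.** *Let $r$ be a prime power and let $\mathrm{KG}^r(\mathcal F)$ be $t$-colourable. If a set $X$ of words is invariant under permuting the letters and is $((r-1)t-1)$-connected, then $X$ contains a free word.*

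*Proof.* Let $Y$ be the poset of nonempty subsets of $[r]\times[t]$ that contain no set $[r]\times\{c\}$. It has dimension $(r-1)t-1$. An elementary abelian group acting transitively on $[r]$ has no fixed point on $Y$. If $X$ had no free word, then

$$x\longmapsto\{(a,c):x^a\text{ contains a member of colour }c\}$$

would be an equivariant order-preserving map $X\to Y$. This contradicts Lemma 6. ∎

The next lemma derives connectivity from a greedy procedure. It replaces the Tucker labelling used in [2].

A *rule* assigns to prefixes $u$ sets $D(u)\subseteq[r]$ of available letters. A word or prefix $x$ is *legal* if $x_i\in D(x_1\cdots x_{i-1})\cup\{0\}$ for all $i$. Only the values of $D$ on legal prefixes matter. A *skip* is a position that is blank although some letter was available there.

**Lemma 8.** *Let $X$ be an upward closed set of words, let $D$ be a rule, and let $d\ge0$. Suppose that*

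1. *for every legal prefix $u$, letter $a\notin D(u)$ and suffix $v$, we have $uav\in X$ if and only if $u0v\in X$;*
2. *every legal word with at most $d$ skips belongs to $X$.*

*Then $X$ is $(d-1)$-connected.*

*Proof.* By condition 2, $X$ is nonempty, which settles $d=0$. For $d\ge1$ we use induction on $n$. If $n=0$, then $X$ is a point.

Put $X_a=\{v:av\in X\}$ for $0\le a\le r$, so that $X_0\subseteq X_a$. For each letter $a$ let $M_a=0X_0\cup aX_a$. Every chain of $X$ lies in some $M_a$, and any two of these posets meet in $0X_0$. The retraction $0v\mapsto av$ gives $M_a\simeq X_a$.

Let $D_0$ be the set of letters available at the first position. For $a\notin D_0$ we have $X_a=X_0$. Replacing every such first letter by a blank is therefore a retraction of $X$, and a homotopy equivalence onto its image.

If $D_0=\emptyset$, then $X\simeq X_0$, and $X_0$ satisfies the hypotheses with the same $d$.

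Otherwise $X\simeq\bigcup_{a\in D_0}M_a$. Each $X_a$ with $a\in D_0$ satisfies the hypotheses with $d$, and $X_0$ satisfies them with $d-1$. By induction these $M_a$ are $(d-1)$-connected, and their common part is $(d-2)$-connected. Gluing finishes the proof. ∎

## 3. Proofs of Theorems 1, 2 and 5

### Theorem 1 for prime powers

We may use the natural ordering. Call a word or prefix *good* if it is balanced and alternating (for part (a)), or balanced and spaced (for part (b)). For a good prefix $u$, let

$$D(u)=\{a:ua\text{ is good}\}.$$

The legal words are exactly the good words.

*The set $D(u)$ is never empty.* A letter that has not yet occurred is available. If all letters have occurred, take the least recently used letter $a$. The letters of a balanced word come in rounds, each complete round being a permutation of $[r]$. Hence $a$ has a smallest class. All other $r-1$ letters have occurred since the last $a$, so $ua$ is good in both senses.

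Given any word $x$, scan it from left to right. Keep a letter if the prefix kept so far remains good, and otherwise replace it by a blank. Call the result $g(x)$.

**Claim.** *The word $g(x)$ is a largest good subword of $x$.*

Let $y\preceq x$ be good. Write $Y(a,h)$ and $G(a,h)$ for the positions of the $h$-th $a$ in $y$ and in $g(x)$, with value $\infty$ if there is none. We prove $G(a,h)\le Y(a,h)$ by induction on $h$. The first occurrence of each letter in $x$ is kept, which settles $h=1$.

Let $h\ge2$, put $i=Y(a,h)<\infty$, and suppose $G(a,h)>i$. Since $y$ is balanced, induction gives

$$G(b,h-1)\le Y(b,h-1)<i\quad\text{for every letter }b.$$

So keeping $a$ at position $i$ would preserve balance.

In the spaced case, $G(a,h-1)\le Y(a,h-1)\le i-r$. Thus the scan keeps $a$ at $i$, a contradiction.

In the alternating case, the rejection at $i$ means that the last letter kept was the $a$ at $G(a,h-1)$. At that moment every letter had been kept exactly $h-1$ times. Since $y$ alternates, $x$ has a letter $b\ne a$ strictly between $Y(a,h-1)$ and $i$. The scan would have kept it, a contradiction. This proves the claim.

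Let $X$ be the set of words having a good subword of size at least $m$. It is upward closed and invariant under permuting the letters. If $u$ is good and $a\notin D(u)$, then $g(uav)=g(u0v)$. So the claim gives condition 1 of Lemma 8. Every blank of a legal word is a skip, so condition 2 holds with $d=(r-1)t$.

By Lemmas 7 and 8, $X$ contains a free word. Take a good subword of size at least $m$ and keep its first $m$ letters.

### Theorem 1 for all $r$

We use the product reduction of [4, 15]. Write $z_+=\max(z,0)$. Suppose that $r=pq$ and that the desired part, (a) or (b), holds for $p$ and for $q$.

Let $\mathcal T$ consist of the subsets of $[n]$ that contain $q$ disjoint members of $\mathcal F$ of one colour. Give each such subset one such colour. This properly $t$-colours $\mathrm{KG}^p(\mathcal T)$. The theorem for $p$ gives an equitable word, free for $\mathcal T$, whose classes $N_1,\dots,N_p$ have total size $(n-(p-1)t)_+$.

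No $N_a$ contains $q$ disjoint members of one colour. Apply the theorem for $q$ inside each $N_a$, with the induced order. This gives a free equitable word of size $m_a=(|N_a|-(q-1)t)_+$. Combine these words using disjoint alphabets.

Since the $|N_a|$ differ by at most one, they are either all at least $(q-1)t$ or all at most $(q-1)t$. Hence $\sum m_a=(n-(pq-1)t)_+$. If $\mu=\min m_a$, every class has size $\lfloor\mu/q\rfloor$ or $\lfloor\mu/q\rfloor+1$. So the combined word is equitable.

In part (a), two equal consecutive letters would also be consecutive in one of the $p$ smaller words, which is impossible. In part (b), two elements of a class are at least $q$ steps apart in some $N_a$, and each step has length at least $p$. ∎

### Proof of Theorem 2

(a) Take a proper $t$-colouring of $\mathrm{KG}^r(\mathcal F_s)$. Append $(s-r)t$ new points after $n$. Add their singletons to the family, $s-r$ in each colour. No colour now contains $s$ disjoint members.

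Theorem 1(b), with $s$ letters, gives a free equitable word with almost $s$-stable classes and at most $(s-1)t$ blanks. All new points are blank, so at most $(r-1)t$ blanks lie in $[n]$. A member of $\mathcal F$ inside a class would belong to $\mathcal F_s$, so there is none. Thus $\mathrm{ecd}_s(\mathcal F)\le(r-1)t$.

(b) For $s\ge r$, apply (a) to the family of all $k$-sets, for which $\mathrm{ecd}_s=n-s(k-1)$. For $s<r$, use $\tilde\chi_{r,s}\ge\tilde\chi_{r,r}$.

(c) Order the points as $1,n,2,n-1,\dots$. Neighbours on the cycle are at most two places apart in this order. Points at cyclic distance at most $s-1$ are therefore at most $2s-2<r$ places apart. So every set that is almost $r$-stable in the new order is $s$-stable, and (b) applies.

(d) Almost $r$-stable subsets of $[n-r+1]$ are $r$-stable in $[n]$. Apply (a) to the $k$-subsets of $[n-r+1]$. ∎

### Proof of Theorem 5

Suppose there is a proper $t$-colouring. Let $X$ be the set of words that are not free for $\mathcal M$. Thus $x\in X$ exactly when

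$$\sum_j\min(c_j,|x^a\cap P_j|)\ge k\quad\text{for some letter }a.$$

At a position in $P_j$, make a letter available if it has so far occurred fewer than $c_j$ times in $P_j$. Condition 1 of Lemma 8 holds. By Lemma 7, condition 2 must fail for $d=(r-1)t$. So there is a free legal word with at most $(r-1)t$ skips.

Each class of this word has at most $k-1$ elements. Let $J$ index the parts containing a blank that is not a skip. Every letter occurs exactly $c_j$ times in $P_j$ for $j\in J$. Hence $\sum_{j\in J}c_j\le k-1$, and at most $w$ blanks are not skips. Therefore

$$n\le r(k-1)+w+(r-1)t.$$

For the upper bound we follow [2]. Take $J$ attaining $w$. The set $U=\bigcup_{j\in J}P_j$ has at most $r(k-1)+w$ points. Extend it to a set $T$ of size $\min(n,rk-1+w)$. Any $r$ disjoint members of $\mathcal M$ miss at least $w$ points of $U$, so they cannot all lie in $T$. Give the members inside $T$ one colour. Split $[n]\setminus T$ into as few blocks of size at most $r-1$ as possible, and colour every other member by a block it meets. ∎

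## 4. The counterexample: proof of Theorem 3

Theorem 2(d) gives the lower bound $4$. For the upper bound, identify the ground set with $\mathbb Z_n$, where $n=3k+6\ge72$. Call the multiples of $3$ *marked*. Put

$$W_j=\{12j,12j+3,12j+6,12j+9\}\quad(0\le j\le5),\qquad V_c=W_c\cup W_{c+3}\quad(0\le c\le2).$$

Colour a $3$-stable $k$-set $A$ by the least $c$ with $|A\cap V_c|\ge3$. If there is no such $c$, give it a fourth colour. Since $|V_c|=8$, none of the first three colours contains three disjoint sets.

Suppose that $A_1,A_2,A_3$ are disjoint sets of the fourth colour. We say that $A_i$ *owns* its points, and call the six uncovered points *holes*. Each $V_c$ contains at least two holes. Consequently each $V_c$ contains exactly two, all holes are marked, and

$$|A_i\cap V_c|=2\quad\text{for all }i,c.\tag{2}$$

If consecutive marked points $x$ and $x+3$ are both covered, they have the same owner. Indeed, $x+1$ and $x+2$ are covered too, and any three consecutive covered points have three different owners.

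By (2), every $W_j$ therefore contains a hole, and hence exactly one. The three covered points of $W_j$ cannot have a single owner. So the hole is an inner point of $W_j$, and its two marked neighbours have different owners.

The holes thus cut the cycle of marked points into six nonempty runs, each with one owner. For $j\in\mathbb Z_6$, let $z_j$ be the owner of the run just before the hole in $W_j$. We have shown that $z_j\ne z_{j+1}$.

*Each set owns exactly two runs.* The $k$ cyclic gaps of $A_i$ are each at least $3$, and their excesses over $3$ sum to $6$. From the end of a run of $A_i$ to the start of its next run, the total excess is a multiple of $3$, because both endpoints are marked. It is positive, because the marked point following the run is a hole. So $A_i$ owns at most two runs, and there are six runs in all.

The owners of points in $V_c$ are $z_c,z_{c+1},z_{c+3},z_{c+4}$. By (2), these include all three sets. Since each set owns only two runs, $z_{c+2}\ne z_{c+5}$. Thus $z_j\ne z_{j+3}$ for every $j$.

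The two indices belonging to each owner therefore have the same parity. This partitions $\{0,2,4\}$ into pairs, which is impossible. ∎

## 5. Cyclic stability: proof of Theorem 4

Put $d=n-sk$ and take a proper $t$-colouring. We must show that $(r-1)t\ge d+s-1$. The $s$ sets $\{a,a+s,\dots,a+(k-1)s\}$, $a\in[s]$, are stable and disjoint, so $(r-1)t\ge s$. This proves all the assertions for $d\le1$. Assume from now on that $d\ge2$.

Let $P$ be the set of vectors $b\in\mathbb Z^s$ whose coordinates are $\rho+1,\dots,\rho+s$ in some order, for some integer $\rho=\rho(b)$. We call $\rho(b)$ the *rank* and $h(b)=b_1-\rho(b)\in[s]$ the *height*. Order $P$ coordinatewise, and write $\mathbf1=(1,\dots,1)$.

Let $Z$ be the simplicial complex of chains

$$b^1<\dots<b^q\quad\text{with}\quad b^q\le b^1+d\mathbf1.$$

Let $K_s$ be its subcomplex induced on the ranks $0,\dots,d-1$. Permutations of the coordinates act on both complexes. We first show that $K_s$ is highly connected. We then attach $s$ disjoint stable sets to each point of $Z$.

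### 5.1. Connectivity

Let $a\in P$, and let $S\subseteq[s]$ contain the index of the smallest coordinate of $a$. Define $a^S$ as follows. Raise each coordinate indexed by $S$ to the next larger value in $\{a_i:i\in S\}\cup\{\rho(a)+s+1\}$, and leave the other coordinates unchanged. Then $a^S\in P$ has rank $\rho(a)+1$.

For $a<b$, put $S(a,b)=\{i:a_i<b_i\}$. This set contains the index of the smallest coordinate of $a$, and

$$a^{S(a,b)}\le b.\tag{3}$$

Indeed, each value jumped over by coordinate $i$ is held by an index outside $S(a,b)$. That index holds the same value in $b$, so $b_i$ cannot take it.

It follows that the covers of $a$ are exactly the vectors $a^S$. We label the cover $a<a^S$ by $S$.

**Lemma 9.** *Let $a<b$ have the same height $m<s$, and put $\ell=\rho(b)-\rho(a)$. Then*

$$Q(a,b)=\{z:a<z<b,\ h(z)>m\}$$

*is $(\ell-3)$-connected.*

*Proof.* We may assume $\ell\ge2$. We use a lexicographic shelling, in the manner of Björner and Wachs (see [6]). Put $\hat Q=Q(a,b)\cup\{a,b\}$, and let $j$ be the index with $a_j=a_1+1$. For $u<v$ in $\hat Q$, define

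$$T(u,v)=\begin{cases}S(u,v),&u\ne a,\\ S(a,v)\setminus\{j\},&u=a.\end{cases}$$

We claim:

(i) $w=u^{T(u,v)}$ belongs to $\hat Q$, and $w\le v$;

(ii) if $u^S\in\hat Q$ and $u^S\le v$, then $S\subseteq T(u,v)$.

Suppose first that $u\ne a$. Then (ii) is immediate, and $w\le v$ by (3). If $1\in T(u,v)$, then $h(w)\ge h(u)>m$. Otherwise $w_1=v_1$, so either $w=v$ or $h(w)>h(v)\ge m$. This proves (i).

Now let $u=a$. Every $v>a$ in $\hat Q$ has $v_1\ge a_1+2$. In particular, a cover $a^S\in\hat Q$ has $1\in S$ and $j\notin S$, which proves (ii). Also $1\in T(a,v)$ and $w_1\ge a_1+2$, so $h(w)>m$. The proof of (3) again gives $w\le v$. The only jumped value that it may not cover is $a_j=a_1+1$. This value is jumped only by coordinate $1$, and $v_1\ne a_1+1$. This proves (i).

By (i), every cover in $\hat Q$ is a cover in $P$, so all maximal chains of $\hat Q$ have length $\ell$.

Consider a saturated chain $u_0<\dots<u_q$ in $\hat Q$, with $q\ge2$ and labels $S_1,\dots,S_q$. We claim that

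$$S_i=T(u_{i-1},u_{i+1})\text{ for all }0<i<q\quad\Longrightarrow\quad S_1=T(u_0,u_q).\tag{4}$$

Since $S(u_{i-1},u_{i+1})=S_i\cup S_{i+1}$, the hypothesis gives $S_{i+1}\subseteq S_i$. The one exception is $i=1$ with $u_0=a$, where it gives $S_2\subseteq S_1\cup\{j\}$ and $j\notin S_1$. As $S(u_0,u_q)=\bigcup S_i$, statement (4) follows.

Order the subsets of $[s]$ linearly, with larger sets first. Order the maximal chains of $\hat Q$ lexicographically by their labels. Suppose that $E'$ precedes $E$. Let $u_0<\dots<u_q$ be the segment of $E$ from the element where they first diverge to their next common element.

By (ii), its first label is not $T(u_0,u_q)$. By (4) and (ii), some $0<i<q$ has $S_i\subsetneq T(u_{i-1},u_{i+1})$. By (i), we may replace $u_i$ alone to get a maximal chain preceding $E$. Since $u_i\notin E'$, this is the shelling condition. Hence $Q(a,b)$ is pure and shellable of dimension $\ell-2$. ∎

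**Lemma 10.** *The complex $K_s$ is $(d-2)$-connected.*

*Proof.* Keep $d$ fixed and use induction on $s$. The complex $K_1$ is a simplex. For $s\ge2$, let $K(m)$ be the subcomplex of $K_s$ induced on heights at least $m$. Deleting the first coordinate gives $K(s)\cong K_{s-1}$. It suffices to show that passing from $K(m+1)$ to $K(m)$ preserves $(d-2)$-connectivity.

For each simplex $\sigma=\{b^1<\dots<b^q\}$ whose vertices all have height $m$, put

$$L_\sigma=\{\tau\in K(m+1):\sigma\cup\tau\in K_s\}.$$

We obtain $K(m)$ by attaching the contractible complexes $\sigma*L_\sigma$ along $\partial\sigma*L_\sigma$, in order of increasing $q$.

Put $b^{q+1}=b^1+d\mathbf1$. Add $d\mathbf1$ to those vertices of $L_\sigma$ that lie below $b^1$. This preserves heights, and it turns the condition defining $Z$ into the condition of forming a chain between $b^1$ and $b^{q+1}$. Its inverse subtracts $d\mathbf1$ from the vertices of rank at least $d$. Thus

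$$L_\sigma\cong Q(b^1,b^2)*\dots*Q(b^q,b^{q+1}).$$

The $q$ rank differences sum to $d$. By Lemma 9, $L_\sigma$ is $(d-q-2)$-connected. Since $\partial\sigma$ is $(q-3)$-connected, the join $\partial\sigma*L_\sigma$ is $(d-3)$-connected. Gluing completes the proof. ∎

### 5.2. From chains to stable sets

Identify the ground set with $\{0,\dots,n-1\}$. As in necklace splitting, we replace each point $y$ by the interval $[y,y+1)$.

Let $z=\sum_j\lambda_jb^j$ be a point of $Z$, where $b^1<\dots<b^q$. Cut $[0,n)$ into consecutive left-closed intervals of lengths $\lambda_jn$. Let $\beta(x)=b^j$ on the $j$-th interval. For $i\in[s]$, let $\mu_i(y)$ be the measure of

$$\{x\in[y,y+1):\beta_i(x)\equiv y\pmod s\}.$$

These numbers depend continuously on $z$. The coordinates of $\beta(x)$ represent each residue once, so $\sum_i\mu_i(y)=1$.

**Lemma 11.** *For every $z$ and $i$, the set $\{y:\mu_i(y)=1\}$ contains an $s$-stable $k$-set.*

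*Proof.* Extend $\beta$ to $\mathbb R$ by $\beta(x+n)=\beta(x)+d\mathbf1$. By the definition of $Z$, it is nondecreasing. Put

$$\gamma(x)=\lfloor x\rfloor-\beta_i(x).$$

This right-continuous step function increases only at integers, and by at most one. It satisfies $\gamma(x+n)=\gamma(x)+sk$.

For $\ell\in\mathbb Z$, the least $x$ with $\gamma(x)>\ell$ is therefore an integer. Call it $y_\ell+1$. On $[y_\ell,y_\ell+1)$, the function $\gamma$ is nonincreasing and at most $\ell$. Its left limit at $y_\ell+1$ is at least $\ell$. Hence $\gamma=\ell$ throughout this interval.

The integers $y_\ell$ are thus strictly increasing, and $y_{\ell+sk}=y_\ell+n$. So $y_0,y_s,\dots,y_{(k-1)s}$ form an $s$-stable $k$-set modulo $n$. On each corresponding interval $\gamma\equiv0\pmod s$, which means that $\mu_i=1$ there. ∎

For each colour $c$, define

$$f_{ic}(z)=\sum_{A\text{ of colour }c}\ \prod_{y\in A}\left(\mu_i(y)-\tfrac12\right)_+.$$

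By Lemma 11, every row of this $s\times t$ matrix is nonzero. Normalize each row to have sum one. The sets $\{y:\mu_i(y)>1/2\}$ are disjoint and the colouring is proper, so every column has at most $r-1$ nonzero entries.

Let $Y$ be the space of nonnegative $s\times t$ matrices with row sums one and at most $r-1$ nonzero entries per column. It is a subcomplex of a product of $s$ simplices, and

$$\dim Y\le(r-1)t-s.$$

We have constructed a continuous map $f:Z\to Y$. It commutes with permutations of $[s]$ and is invariant under translation by $s\mathbf1$.

Choose a prime power $q\in[r,s]$. Let an elementary abelian group of order $q$ permute the first $q$ indices transitively and fix the others. A fixed point in $Y$ would have $q\ge r$ equal nonzero rows, which is impossible. Lemmas 6 and 10 now give $\dim Y\ge d-1$. Thus $(r-1)t\ge d+s-1$, as required.

### 5.3. The last colour for graphs

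Let $r=2$, let $s$ be odd, and let $d\ge2$ be even. Suppose that $t=d+s-1$ colours suffice. Then $\dim Y\le d-1$, and exchanging the first two rows is a free involution of $Y$. Hence $Y$ maps equivariantly to the antipodal sphere $S^{d-1}$. Composing with $f$ gives an equivariant map $F:Z\to S^{d-1}$ that is invariant under translation by $s\mathbf1$.

Put $v_\rho^+=(\rho+1,\dots,\rho+s)$, and obtain $v_\rho^-$ by exchanging its first two coordinates. Let $\Sigma\cong S^{d-1}$ be the boundary of the cross-polytope with vertices $\pm e_j$, $j\in\mathbb Z_d$. For $c\in\mathbb Z$, define a simplicial map $\iota_c:\Sigma\to Z$ by

$$\iota_c(\pm e_j)=v_\rho^\pm,\qquad \rho\equiv j\pmod d,\quad c\le\rho<c+d.$$

Since $v_{c+d}^\pm=v_c^\pm+d\mathbf1$, the images of any face under $\iota_c$ and $\iota_{c+1}$ lie in a common simplex of $Z$. These maps are therefore homotopic. Let $R$ be the linear map $e_j\mapsto e_{j-1}$. Translation invariance gives

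$$F\iota_0\simeq F\iota_s=F\iota_0R^s.$$

The degree of $R^s$ is $(-1)^{(d-1)s}=-1$, so $F\iota_0$ has degree zero. But $F\iota_0$ is an antipodal self-map of $S^{d-1}$, so it has odd degree by Borsuk's theorem. This contradiction gives $\chi_{2,s}(n,k)=d+s=C$. ∎

## References

1. R. Abyazi Sani, M. Alishahi, A new lower bound for the chromatic number of general Kneser hypergraphs, *European J. Combin.* 71 (2018), 229–245.
2. M. Alishahi, H. Hajiabolhassan, On the chromatic number of general Kneser hypergraphs, *J. Combin. Theory Ser. B* 115 (2015), 186–209; arXiv:1302.5394.
3. N. Alon, L. Drewnowski, T. Łuczak, Stable Kneser hypergraphs and ideals in $\mathbb N$ with the Nikodým property, *Proc. Amer. Math. Soc.* 137 (2009), 467–471.
4. N. Alon, P. Frankl, L. Lovász, The chromatic number of Kneser hypergraphs, *Trans. Amer. Math. Soc.* 298 (1986), 359–370.
5. S. Azarpendar, A. Jafari, On some topological and combinatorial lower bounds on the chromatic number of Kneser type hypergraphs, *J. Combin. Theory Ser. B* 146 (2021), 372–381.
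6. A. Björner, Topological methods, in *Handbook of Combinatorics*, Elsevier, 1995, 1819–1872.
7. P.-A. Chen, On the multichromatic number of $s$-stable Kneser graphs, *J. Graph Theory* 79 (2015), 233–248.
8. P.-A. Chen, On the chromatic number of almost $s$-stable Kneser graphs, arXiv:1711.06621.
9. W.-C. Chen, A. Parker, S. Zerbib, The chromatic number of 3-stable Kneser graphs, arXiv:2607.12912.
10. H. R. Daneshpajouh, A counterexample to a conjecture on the chromatic number of $r$-stable Kneser hypergraphs, arXiv:2203.03019.
11. H. R. Daneshpajouh, On the chromatic number of stable Kneser hypergraphs: verifying the conjecture for new families, arXiv:2509.22026.
12. F. Frick, Chromatic numbers of stable Kneser hypergraphs via topological Tverberg-type theorems, *Int. Math. Res. Not.* 2020, no. 13, 4037–4061.
13. W. Y. Hsiang, *Cohomology Theory of Topological Transformation Groups*, Springer, 1975 (for the localization theorem in Lemma 6).
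14. A. Jafari, On the chromatic number of almost stable general Kneser hypergraphs, arXiv:2009.10676.
15. I. Kříž, Equivariant cohomology and lower bounds for chromatic numbers, *Trans. Amer. Math. Soc.* 333 (1992), 567–577; correction, 352 (2000), 1951–1952.
16. H. Liu, M. Turevskii, L. Wang, Z. Yan, Structural reductions for monochromatic matchings and Ramsey tilings, arXiv:2606.24863.
17. F. Meunier, The chromatic number of almost stable Kneser hypergraphs, *J. Combin. Theory Ser. A* 118 (2011), 1820–1828.
18. S. Shaebani, Concerning two conjectures of Frick and Jafari, arXiv:2206.00836.
19. A. Yu. Volovikov, On the index of $G$-spaces, *Sb. Math.* 191 (2000), 1259–1277.
20. G. M. Ziegler, Generalized Kneser coloring theorems with combinatorial proofs, *Invent. Math.* 147 (2002), 671–691.
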